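\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm,indentfirst}
\usepackage{geometry}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\Large Integrality of adapted pairs and its failure}
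\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We settle Joseph's integrality problem for adapted pairs of regular complex Lie algebras.
Integrality holds for every regular truncated biparabolic subalgebra of every semisimple Lie algebra,
but it fails for an explicit regular Lie algebra of dimension~52.
\end{abstract}

\section{Introduction}

A semisimple Lie algebra contains a regular nilpotent element $\eta$ and a semisimple element $h$ with $[h,\eta]=-\eta$.
By the work of B.~Kostant, the eigenvalues of $\ad h$ are integers, and the basic invariants restrict to coordinates on an affine slice through~$\eta$~\cite{Kostant}.

The counterpart of $(h,\eta)$ for an arbitrary algebraic Lie algebra $\fa$ is an \emph{adapted pair}, see~\cite{JosephLamprou,JosephSlices}.
A.~Joseph and D.~Shafrir showed that such a pair again gives a slice if $\fa$ is \emph{regular}, that is, if $\fa$ has no proper semi-invariants and its coadjoint invariants form a polynomial algebra~\cite{JosephShafrir}.

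Our aim is to decide whether the eigenvalues of $\ad h$ remain integers in this setting.

The main examples come from biparabolic, or seaweed, subalgebras of semisimple Lie algebras~\cite{DergachevKirillov,Panyushev}.
Passing to the canonical truncation removes their proper semi-invariants.
The result is always regular in types $A$ and $C$~\cite{JosephSemi}, and is often regular in the other types, though not always~\cite{Yakimova}.
Adapted pairs were constructed for all truncated biparabolic subalgebras in type~$A$~\cite{JosephSlices} and for many truncated maximal parabolic subalgebras in other types~\cite{FML}.

For a Frobenius Lie algebra, $h$ is a principal element up to sign.
M.~Gerstenhaber and A.~Giaquinto proved that its eigenvalues are integers for Frobenius subalgebras of $\mathfrak{sl}_n$ containing a Cartan subalgebra~\cite{GG}.
For recent results on their multiplicities, see~\cite{Coll,GILM}.

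The integrality problem was raised and studied by A.~Joseph in~\cite{JosephInt}, which is the work closest to ours.
He proved integrality for Frobenius biparabolic subalgebras.
He also observed that it may fail for general Lie algebras, while no regular counterexample was known.
For a regular truncated biparabolic subalgebra of a simple Lie algebra, he showed that the eigenvalues lie in $\frac1m\ZZ$, where $m$ is a coefficient of the highest root.
This gives integrality in type~$A$.
By a separate analysis he obtained it for truncated parabolic subalgebras in type~$C$.

Two questions were thus left open, and we know of no later answer to either:
\begin{enumerate}
\item Is every adapted pair of a regular truncated biparabolic subalgebra integral?
\item Is every adapted pair of a regular Lie algebra integral?
\end{enumerate}

We answer the first question affirmatively in all types (Theorem~\ref{thm:positive}) and the second one negatively (Theorem~\ref{thm:negative}).
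What separates the two cases is the commutativity of generic coadjoint stabilizers, taken as groups.

The starting point is an idea of V.~Gubarev~\cite[Lemma~4.1]{Gubarev}.
For a Rota--Baxter operator $R$ of weight~1 on a finite-dimensional associative algebra, he showed that a relation $[R(a),a]=\lambda a\neq0$ forces the spectrum of $\ad R(a)$ into $\lambda\ZZ$.
In his proof, a part of the spectrum that is not joined to zero by steps of length~$\lambda$ gives a spectral idempotent commuting with~$a$, and a rigidity property of $R$ kills this idempotent.
We follow the same two steps.
The automorphism $\theta=\exp(2\pi i\ad h)$ records the spectral projectors of $\ad h$ onto the classes modulo~$\ZZ$, and it fixes~$\eta$.
The rigidity now comes from invariant theory: if generic stabilizers are commutative, then $\theta$ spreads to a polynomial covariant of degree zero, which must be constant.

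Extension across a subset of codimension two is a familiar tool in the study of regular centralizers, see~\cite[\S2.1]{Ngo}.
To treat biparabolic subalgebras, we use an induction on pairs of parabolic subgroups that we take from~\cite{Lusztig,LuYakimov,PWZ}.
The counterexample is built on the space $\CC^2\otimes\CC^3\otimes\CC^3$, whose orbits were related to modules over cubic rings by M.~Bhargava~\cite{Bhargava}.

Section~2 contains the definitions and the facts about slices that we need.
Section~3 gives a criterion for integrality and applies it to biparabolic subalgebras.
Section~4 is devoted to the counterexample.

The ground field is $\CC$, and algebraic groups are linear.
A property holds for \emph{generic} points if it holds on a dense Zariski open subset.

\section{Preliminaries}

Let $\fa$ be the Lie algebra of a connected algebraic group~$K$, and let $A$ be the image of $K$ in $GL(\fa)$.
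For $\xi\in\fa^*$, we write $\fa^\xi$, $K^\xi$, $A^\xi$ for the coadjoint stabilizers and $\fa\cdot\xi$ for the tangent space to the orbit.
The annihilator of $\fa\cdot\xi$ in $\fa$ is $\fa^\xi$.
The \emph{index} $\ind\fa$ is the minimum of $\dim\fa^\xi$, and $\xi$ is \emph{regular} if it attains this minimum.

Put $Y(\fa)=\CC[\fa^*]^A$.
A \emph{semi-invariant} is a common eigenvector of $A$ in $\CC[\fa^*]$, and it is \emph{proper} if it does not lie in $Y(\fa)$.

\begin{definition}[\cite{JosephInt}]
\begin{enumerate}
\item The Lie algebra $\fa$ is regular if it has no proper semi-invariants and $Y(\fa)$ is a polynomial algebra.
\item An adapted pair $(h,\eta)$ consists of an $\ad$-semisimple element $h\in\fa$ and a regular element $\eta\in\fa^*$ such that $h\cdot\eta=-\eta$.
\item The pair is integral if all eigenvalues of $\ad h$ on $\fa$ are integers.
\end{enumerate}
\end{definition}

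A \emph{biparabolic subalgebra} of a semisimple Lie algebra $\fg$ is an intersection $\fq=\fp_1\cap\fp_2$ of parabolic subalgebras with $\fp_1+\fp_2=\fg$.
Its \emph{canonical truncation} $\fq_\Lambda$ is the common kernel of the weights of all its semi-invariants.
This is an algebraic subalgebra containing $[\fq,\fq]$.
It has no proper semi-invariants, and $Y(\fq_\Lambda)$ is spanned by the semi-invariants of~$\fq$, see~\cite{JosephSemi}.

We use Rosenlicht's theorem~\cite[\S2.3]{PopovVinberg} in the following form.
Let an algebraic group act on a smooth irreducible variety.
At a generic point, the differentials of the rational invariants span the conormal space to the orbit.
In particular, the stabilizer of a generic point acts trivially on the normal space to its orbit.

\begin{lemma}\label{lem:levi}
For generic $\xi\in\fa^*$, the group $K^\xi$ acts trivially on $\fa^*/\fa\cdot\xi$ and on~$\fa^\xi$.
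For such~$\xi$, if a maximal reductive subgroup of $K^\xi$ is commutative, then so is~$K^\xi$.
\end{lemma}

\begin{proof}
The first claim follows from Rosenlicht's theorem, since the two modules are dual.
Thus the identity component of $K^\xi$ is central in~$K^\xi$, and so is the unipotent radical.
The second claim now follows from the Levi decomposition of~$K^\xi$.
\end{proof}

Given an adapted pair $(h,\eta)$, choose an $h$-stable complement $V$ to $\fa\cdot\eta$ in $\fa^*$ and put
$$
S=\eta+V,\qquad \mu\colon A\times S\to\fa^*,\quad \mu(g,\xi)=g\xi.
$$
We abbreviate $\exp(z\ad h)\in A$ to $\exp(zh)$.
The linear maps $\rho_z=e^z\exp(zh)$ of $\fa^*$, where $z\in\CC$, fix $\eta$ and preserve~$S$.

\begin{lemma}\label{lem:descent}
Suppose that $\fa$ has no proper semi-invariants and that the eigenvalues of $h$ on $V$ are nonnegative integers.

a) The morphism $\mu$ is smooth. Its image $U$ is open and stable under nonzero scalars, and $\fa^*\setminus U$ has codimension at least two.

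b) Let $\psi$ be a regular function on $A\times S$ that is constant on each fibre of $\mu$ over some dense open subset of~$U$.
Then $\psi=F\circ\mu$ for a polynomial $F\in\CC[\fa^*]$.
\end{lemma}

\begin{proof}
a) The set of $\xi\in S$ with $\fa\cdot\xi+V=\fa^*$ is open, is stable under all $\rho_z$, and contains~$\eta$.
Since $\rho_z\xi\to\eta$ as $z\to-\infty$ for every $\xi\in S$, this set is all of~$S$.
Hence $\mu$ is smooth and $U$ is open.
The identity
\begin{equation}\label{eq:scaling}
e^z\,\mu(g,\xi)=\mu\bigl(g\exp(-zh),\rho_z\xi\bigr)
\end{equation}
shows that $U$ is stable under nonzero scalars.

Suppose that $\fa^*\setminus U$ has a component of codimension one.
It is stable under the connected group $A\times\CC^\times$.
So its equation $q$ is a homogeneous semi-invariant of some degree $d>0$, and hence an invariant.
Then $q(\eta)=q(\exp(zh)\eta)=e^{-dz}q(\eta)$ for all~$z$.
Thus $q(\eta)=0$, which contradicts $\eta\in U$.

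b) The fibre product of $\mu$ with itself is smooth over~$U$.
Therefore it is reduced, and its part over any dense open subset of $U$ is dense in it.
Consequently, the two pullbacks of $\psi$ to the fibre product coincide.
By faithfully flat descent, $\psi$ comes from a regular function on~$U$, which extends to $\fa^*$ by~a).
\end{proof}

The next statement is due to A.~Joseph and D.~Shafrir~\cite{JosephShafrir}.
We include a short proof.

\begin{lemma}\label{lem:slice}
Let $\fa$ be regular, and let $f_1,\dots,f_\ell$ be algebraically independent homogeneous generators of $Y(\fa)$, of degrees $d_1,\dots,d_\ell$.
Then the eigenvalues of $h$ on $V$ are $d_1-1,\dots,d_\ell-1$, and $f=(f_1,\dots,f_\ell)$ is injective on~$S$.
\end{lemma}

\begin{proof}
As there are no proper semi-invariants, every rational invariant is a quotient of two elements of $Y(\fa)$.
Hence $\ell=\ind\fa$ by Rosenlicht's theorem.

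We claim that the locus where $df_1,\dots,df_\ell$ are dependent has codimension at least two.
Otherwise it has an $A$-stable irreducible component $D=\{q=0\}$, and $q=p(f_1,\dots,f_\ell)$ for an irreducible polynomial~$p$.
An invariant vanishing on $D$ lies in $qY(\fa)$, so $f$ maps $D$ dominantly to the hypersurface $\{p=0\}$.
At a generic point of $D$, the image of $df$ therefore contains the hyperplane $\ker dp$.
This image is strictly larger, because $dp\circ df=dq\neq0$ there.
So $df$ has rank $\ell$ at this point, a contradiction.

Over the set of regular elements, the spaces $\fa^\xi$ form a vector bundle of rank~$\ell$, and the $df_i$ are sections of it.
The zero set of $df_1\wedge\dots\wedge df_\ell$ on this set is either empty or a divisor, so it is empty.
Thus the $df_i(\eta)$ form a basis of $\fa^\eta$ and restrict to a basis of~$V^*$.

Since $f_i\circ\rho_z=e^{d_iz}f_i$, the eigenvalues of $\rho_z$ on $V$ are the $e^{d_iz}$.
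This gives the eigenvalues of~$h$.
Finally, $f|_S$ is injective in a small neighbourhood of~$\eta$, and a suitable $\rho_z$ moves any two points of $S$ into this neighbourhood.
Hence $f|_S$ is injective.
\end{proof}

\section{Integrality for biparabolic algebras}

We begin with a criterion that applies to any regular Lie algebra.

\begin{lemma}\label{lem:criterion}
Let $(h,\eta)$ be an adapted pair of a regular Lie algebra $\fa$, and put $\theta=\exp(2\pi ih)\in A$.
Then $\theta\in A^\xi$ for all $\xi\in S$.
The pair is integral if and only if $\theta$ is central in $A^\xi$ for generic $\xi\in S$.

In particular, if $K^\xi$ is commutative for generic $\xi\in\fa^*$, then every adapted pair of $\fa$ is integral.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slice}, the eigenvalues of $h$ on $\CC\eta+V$ are integers.
Hence $\theta$ fixes every point of~$S$.
If the pair is integral, then $\theta=1$.

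Conversely, suppose that $\theta$ is central in $A^\xi$ for all $\xi$ in a dense open subset $S_0$ of~$S$.
Consider the morphism
$$
\psi\colon A\times S\to\End\fa,\quad \psi(g,\xi)=g\theta g^{-1}.
$$
Let $g\xi=g'\xi'$ with $\xi\in S_0$ and $\xi'\in S$.
Then $f(\xi)=f(\xi')$, so $\xi=\xi'$ by Lemma~\ref{lem:slice}.
Hence $g^{-1}g'\in A^\xi$ commutes with~$\theta$, and $\psi(g,\xi)=\psi(g',\xi')$.
Thus $\psi$ is constant on the fibres of $\mu$ over the dense open set $\mu(A\times S_0)$.
Applying Lemma~\ref{lem:descent} to the matrix entries of~$\psi$, we get a polynomial map
$$
\Theta\colon\fa^*\to\End\fa,\quad \Theta(g\xi)=g\theta g^{-1}\quad(g\in A,\ \xi\in S).
$$

Since $\exp(-zh)$ commutes with $\theta$, formula~\eqref{eq:scaling} shows that $\Theta$ is invariant under nonzero scalars.
A polynomial map with this property is constant.
So $g\theta g^{-1}=\theta$ for all $g\in A$, and therefore $\ad(\theta x)=\theta(\ad x)\theta^{-1}=\ad x$ for all $x\in\fa$.

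Let $[h,x]=\lambda x$ with $\lambda\notin\ZZ$.
Then $(e^{2\pi i\lambda}-1)\ad x=0$, so $x$ is central.
Hence $\lambda x=0$ and $x=0$.
This proves integrality.

For the last claim, note that $A^\xi$ is the image of $K^\xi$, and that every $A$-stable dense open subset of $\fa^*$ meets~$S$.
\end{proof}

We now show that biparabolic subgroups have commutative generic stabilizers.
The coadjoint action will be compared with a nonlinear action that is better suited to induction.

Let $G$ be a connected reductive group with parabolic subgroups $P$ and $P'$.
Let $\pi\colon P\to M$ and $\pi'\colon P'\to M$ be surjective homomorphisms whose kernels are the unipotent radicals $R_u(P)$ and $R_u(P')$.
The group
\begin{equation}\label{eq:zip}
E=\{(p,p')\in P\times P'\mid \pi(p)=\pi'(p')\}
\end{equation}
acts on $G$ by $g\mapsto pgp'^{-1}$.

We need a standard fact about two parabolic subgroups~\cite[\S4]{BorelTits}.
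Their intersection $H=P\cap P'$ is connected, and $HR_u(P)$ is a parabolic subgroup whose reductive quotient is identified with $H/R_u(H)$ by the inclusion of~$H$.

\begin{lemma}\label{lem:zip}
For generic $g\in G$, the first projection of the stabilizer $E_g$ is contained in a Borel subgroup of~$G$.
\end{lemma}

\begin{proof}
The set of $g$ with this property is $E$-stable.
We argue by induction on $\dim G$.

First let $P=G$.
Then $P'=G$, and $E$ is the graph of an automorphism $\varphi$ of~$G$.
The first projection of $E_g$ is the fixed group $G^\sigma$ of the automorphism $\sigma(p)=g\varphi(p)g^{-1}$.
The normal space to the orbit at $g$ is the $G^\sigma$-module $\fg/(1-\sigma)\fg$.

Put $\mathfrak s=[\fg,\fg]$.
As $g$ varies, $\sigma|_{\mathfrak s}$ runs through a connected component of $\Aut\mathfrak s$, and a generic element of such a component is semisimple~\cite{Gantmacher}.
So, for generic~$g$, the normal space contains a copy of $\mathfrak s^\sigma$, and $G^\sigma$ centralizes $\mathfrak s^\sigma$ by Rosenlicht's theorem.
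A semisimple automorphism of $\mathfrak s$ preserves a Borel subalgebra and a Cartan subalgebra in it~\cite[Theorem~7.5]{Steinberg}.
Hence it fixes the sum of the positive coroots.
The centralizer of this element in $G$ is a maximal torus, and this torus contains~$G^\sigma$.

Now let $P\neq G$, so that $\dim M<\dim G$.
Choose $w\in G$ such that $PwP'$ is open.
Replacing $P'$ by $wP'w^{-1}$ and $g$ by $gw^{-1}$, we may assume that $PP'$ is open in~$G$.
Let $L$ be a Levi subgroup of~$P$.
Every $E$-orbit in $PP'$ meets~$L$.
Indeed, $E$ projects onto $P'$, so the orbit meets $P$, and $E$ contains $R_u(P)\times1$.

Put $H=P\cap P'$.
The groups $\pi'(H)$ and $\pi(H)$ are parabolic subgroups of~$M$, and both have reductive quotient $H/R_u(H)$.
They define a group $E_1\subset M\times M$ of the form~\eqref{eq:zip}, which contains $(\pi'(y),\pi(y))$ for all $y\in H$.

Let $l\in L$, $m=\pi(l)$, and $(p,p')\in E_l$.
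Then $p'=l^{-1}pl\in H$ and
$$
\pi'(p')=\pi(p)=m\,\pi(p')\,m^{-1}.
$$
So the element $(\pi'(p'),\pi(p'))\in E_1$ fixes $m$, and its first entry is $\pi(p)$.
By induction, for generic $l\in L$ all these elements $\pi(p)$ lie in one Borel subgroup $B$ of~$M$.
Then all the elements $p$ lie in the Borel subgroup $\pi^{-1}(B)$ of~$G$.
It remains to note that the $E$-translates of a dense open subset of $L$ form a dense constructible subset of~$G$.
\end{proof}

\begin{proposition}\label{prop:commutative}
Let $Q=P_1\cap P_2$ be an intersection of two parabolic subgroups of a connected semisimple group~$G$.
Let $K\subset Q$ be a connected algebraic subgroup whose Lie algebra $\fa$ contains $[\fq,\fq]$.
Then $K^\xi$ is commutative for generic $\xi\in\fa^*$.
\end{proposition}

\begin{proof}
Take $\xi$ as in Lemma~\ref{lem:levi}, and let $R$ be a maximal reductive subgroup of~$K^\xi$.
It suffices to prove that $R$ is commutative.

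Identify $\fg$ with $\fg^*$ by the Killing form.
Then $\fq^\perp=\fu_1+\fu_2$, where $\fu_i=\Lie R_u(P_i)$.
Since $R$ is reductive, $\xi$ is the restriction of some $x\in\fg^R$.
The $R$-module $\fg/(\fq^\perp+[\fa,x])$ maps onto $\fa^*/\fa\cdot\xi$, and the kernel is a quotient of $\fa^\perp/\fq^\perp\cong(\fq/\fa)^*$.
The group $R$ acts trivially on $\fa^*/\fa\cdot\xi$ by Lemma~\ref{lem:levi}, and on $\fq/\fa$ because $\fa\supset[\fq,\fq]$.
Complete reducibility gives
\begin{equation}\label{eq:span}
\fg=\fg^R+\fu_1+\fu_2+[x,\fq].
\end{equation}

Put $P=QR_u(P_1)$, $P'=QR_u(P_2)$ and $M=Q/R_u(Q)$, and form the group~\eqref{eq:zip}.
It contains $R_u(P_1)\times R_u(P_2)$ and the diagonal copy of~$Q$.
Let $Z$ be the centralizer of $R$ in~$G$, and put $g_s=\exp(sx)\in Z$.

Consider the action map $E\times Z\to G$.
After right translation to the identity, the image of its differential at $(1,g_s)$ contains $\fg^R$, $\fu_1$, $\Ad(g_s)\fu_2$ and $(\Ad(g_s)-1)\fq$.
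For $s\neq0$ it therefore contains the image of the linear map
$$
\begin{gathered}
\fg^R\oplus\fu_1\oplus\fu_2\oplus\fq\to\fg,\\
(y_0,y_1,y_2,y)\mapsto y_0+y_1+\Ad(g_s)y_2+s^{-1}(\Ad(g_s)-1)y.
\end{gathered}
$$
As $s\to0$, this map tends to a surjective one by~\eqref{eq:span}.
So it is surjective for small $s\neq0$, and $E\cdot Z$ is dense in~$G$.

Consequently, the conclusion of Lemma~\ref{lem:zip} holds for some $g\in Z$.
Since $(r,r)\in E_g$ for all $r\in R$, the group $R$ lies in a Borel subgroup of~$G$.
Being reductive, it meets the unipotent radical of this subgroup trivially.
Hence $R$ embeds into a torus.
\end{proof}

\begin{theorem}\label{thm:positive}
Let $\fq$ be a biparabolic subalgebra of a semisimple Lie algebra.
If $\fq_\Lambda$ is regular, then every adapted pair of $\fq_\Lambda$ is integral.
The same holds for every regular algebraic subalgebra $\fa$ with $[\fq,\fq]\subset\fa\subset\fq$.
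\end{theorem}

\begin{proof}
Generic stabilizers are commutative by Proposition~\ref{prop:commutative}, so Lemma~\ref{lem:criterion} applies.
\end{proof}

In type~$C$, as in type~$A$, no hypothesis is needed.

\begin{corollary}
Every adapted pair of a truncated biparabolic subalgebra of $\mathfrak{sp}_{2n}$ is integral.
\end{corollary}

\begin{proof}
These algebras are regular by~\cite{JosephSemi}.
\end{proof}

The criterion also covers a large class of Lie algebras of associative origin.

\begin{corollary}\label{cor:involution}
Let $B$ be a finite-dimensional unital associative algebra with an involution~$*$, and let $\fa=\{x\in B\mid x^*=-x\}$.
If $\fa$ is regular, then all its adapted pairs are integral.
This applies to every regular centralizer in $\mathfrak{gl}_n$, $\mathfrak{so}_n$ or $\mathfrak{sp}_{2n}$.
\end{corollary}

\begin{proof}
Let $K$ be the identity component of $\{u\in B\mid uu^*=1\}$.
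Take $\xi$ as in Lemma~\ref{lem:levi}, and extend it by zero on the symmetric elements of~$B$.
Then
$$
C=\{x\in B\mid \xi(xy)=\xi(yx)\text{ for all }y\in B\}
$$
is a $*$-stable unital subalgebra, $K^\xi=K\cap C$, and $\fa^\xi=\fa\cap C$.

Let $\overline C$ be the quotient of $C$ by its radical.
A maximal reductive subgroup $R$ of $K^\xi$ embeds into the unitary group of $\overline C$, which is a product of groups $GL_k$, $O_k$ and $Sp_{2k}$.
The Lie algebra of this product is the image of $\fa^\xi$, so $R$ centralizes it.
In each of these factors the centralizer of the Lie algebra is commutative.
Hence $R$ is commutative, and Lemmas~\ref{lem:levi} and~\ref{lem:criterion} apply.

For the centralizer of an element of $\mathfrak{so}_n$ or $\mathfrak{sp}_{2n}$, take for $B$ its commutant in the matrix algebra.
For $\mathfrak{gl}_n$, take the product of the commutant and its opposite, with the exchange involution.
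\end{proof}

\section{Failure for regular Lie algebras}

By Lemma~\ref{lem:criterion}, a counterexample needs noncommutative generic stabilizers.
We obtain them from the cyclic group that permutes the roots of a binary cubic.

Let $e_1,\dots,e_5$ be the standard basis of $\CC^5$.
Put $D=\langle e_1,e_2,e_3\rangle$ and $e_{ij}=e_i\wedge e_j$.
Let $H\subset SL_5$ consist of the elements that preserve $D$ and have determinant~1 on~$D$.
The group $H\times SL_3$ has dimension $17+8=25$.
It acts on the 27-dimensional space
$$
W=(D\wedge\CC^5)\otimes\CC^3\subset\textstyle\bigwedge^2\CC^5\otimes\CC^3.
$$
We write an element $\sum_k\omega_k\otimes\varepsilon_k$ of $W$ as $(\omega_1,\omega_2,\omega_3)$, where $\varepsilon_1,\varepsilon_2,\varepsilon_3$ is the standard basis of~$\CC^3$.
Put $\fk=\Lie(H\times SL_3)$ and
$$
w(s,t)=\bigl(e_{15}+te_{23},\ \ e_{24}+e_{35},\ \ e_{34}+e_{12}+se_{25}\bigr),\qquad w_0=w(0,0).
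$$

\begin{lemma}\label{lem:tangent}
The stabilizer of $w_0$ in $\fk$ is zero, and
$W=\fk w_0\oplus\langle e_{25}\otimes\varepsilon_3,\ e_{23}\otimes\varepsilon_1\rangle$.
\end{lemma}

\begin{proof}
Let $(X,Y)\in\fk$, where $Xe_j=\sum_iX_{ij}e_i$ and $Y\varepsilon_l=\sum_kY_{kl}\varepsilon_k$.
Thus $X_{ij}=0$ for $j\le3<i$, and
$$
X_{11}+X_{22}+X_{33}=X_{44}+X_{55}=Y_{11}+Y_{22}+Y_{33}=0.
$$
The coordinates of $(X,Y)w_0$ are as follows:
$$
\begin{array}{c|ccc}
 &\varepsilon_1&\varepsilon_2&\varepsilon_3\\ \hline
e_{12}&X_{25}+Y_{13}&Y_{23}-X_{14}&X_{11}+X_{22}+Y_{33}\\
e_{13}&X_{35}&-X_{15}&X_{32}-X_{14}\\
e_{23}&0&X_{34}-X_{25}&-X_{24}-X_{31}\\
e_{14}&X_{45}&X_{12}&X_{13}\\
e_{24}&Y_{12}&X_{22}+X_{44}+Y_{22}&X_{23}+Y_{32}\\
e_{34}&Y_{13}&X_{32}+X_{45}+Y_{23}&X_{33}+X_{44}+Y_{33}\\
e_{15}&X_{11}+X_{55}+Y_{11}&X_{13}+Y_{21}&Y_{31}\\
e_{25}&X_{21}&X_{23}+X_{54}&0\\
e_{35}&X_{31}+Y_{12}&X_{33}+X_{55}+Y_{22}&X_{54}+Y_{32}
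\end{array}
$$
Suppose that all of them vanish.
The entries with a single term give
$$
X_{12}=X_{13}=X_{15}=X_{21}=X_{35}=X_{45}=Y_{12}=Y_{13}=Y_{31}=0,
$$
and then $X_{25}=X_{31}=X_{34}=X_{24}=Y_{21}=0$.
Next, $X_{32}=X_{14}=Y_{23}$ and $X_{32}+Y_{23}=0$, so these three entries vanish.
The pairwise sums of $X_{23},X_{54},Y_{32}$ are zero, so these vanish too.
Hence $X$ and $Y$ are diagonal.

Adding the coordinates at $e_{15}\otimes\varepsilon_1$, $e_{24}\otimes\varepsilon_2$ and $e_{34}\otimes\varepsilon_3$ gives $X_{44}=0$, so $X_{55}=0$.
It follows that $X_{22}=X_{33}=-Y_{22}=-Y_{33}$ and $X_{11}=-2X_{33}$.
The coordinate at $e_{12}\otimes\varepsilon_3$ is then $-2X_{33}$.
Thus $X=0$ and $Y=0$.

So $\dim\fk w_0=25$, and $\fk w_0$ is the subspace on which the two coordinates marked~0 vanish.
\end{proof}

\begin{lemma}\label{lem:separate}
If $w(s,t)$ and $w(s',t')$ lie in one orbit of $H\times SL_3$ and $s\neq0$, then $(s,t)=(s',t')$.
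\end{lemma}

\begin{proof}
Put $\overline D=\CC^5/D$.
Reduction modulo $\bigwedge^2D\otimes\CC^3$ sends $w\in W$ equivariantly to a tensor $b\in D\otimes\overline D\otimes\CC^3$.
We view $b$ as a $3\times3$ matrix with entries in~$\overline D$.
Its determinant is a binary cubic, and the discriminant of this cubic is an invariant of $H\times SL_3$.
For $w(s,t)$ the cubic is $e_5(e_4^2-se_5^2)$, with discriminant~$4s$.
Hence $s=s'$.

Write $s=\sigma^2$ and put
$$
\begin{array}{lll}
u_1=e_1,&u_2=e_3+\sigma e_2,&u_3=e_3-\sigma e_2,\\
p_1=e_5,&p_2=e_4+\sigma e_5,&p_3=e_4-\sigma e_5.
\end{array}
$$
Let $w(s,t)=(\omega_1,\omega_2,\omega_3)$.
There is a basis $\varepsilon'_1,\varepsilon'_2,\varepsilon'_3$ of $\CC^3$, depending only on~$\sigma$, in which the components of $w(s,t)$ are $\omega_1$, $\omega_3+\sigma\omega_2$ and $\omega_3-\sigma\omega_2$.
These components equal
$$
\omega'_1(t)=u_1\wedge p_1+te_{23},\quad
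\omega'_2(t)=u_2\wedge p_2+e_{12},\quad
\omega'_3(t)=u_3\wedge p_3+e_{12}.
$$
Therefore $b=\sum_ku_k\otimes p_k\otimes\varepsilon'_k$ and
$$
\omega'_k(t)\wedge u_k=c_k(t)\,e_1\wedge e_2\wedge e_3,\qquad c_1(t)=t,\quad c_2(t)=c_3(t)=1.
$$

Let $(g_1,g_2)\in H\times SL_3$ send $w(s,t)$ to $w(s,t')$.
Then it fixes~$b$, so $g_1$ preserves the span of the three tensors $u_k\otimes p_k$ in $D\otimes\overline D$.
The $u_k$ are independent and the $p_k$ are pairwise nonproportional.
So every tensor of rank one in this span is a multiple of some $u_k\otimes p_k$.
Hence there are a permutation $\tau$ and scalars $\alpha_k,\gamma_k$ such that
$$
g_1u_k=\alpha_ku_{\tau k},\qquad g_2\varepsilon'_k=\gamma_k\varepsilon'_{\tau k}.
$$
Since $g_1|_D$ and $g_2$ have determinant~1, we have $\alpha_1\alpha_2\alpha_3=\gamma_1\gamma_2\gamma_3=\sgn\tau$.

Comparing components gives $\gamma_k\,g_1\omega'_k(t)=\omega'_{\tau k}(t')$.
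Take the wedge product with $g_1u_k=\alpha_ku_{\tau k}$.
As $g_1$ acts trivially on $\bigwedge^3D$, we obtain $\gamma_kc_k(t)=\alpha_kc_{\tau k}(t')$.
The product of these three equalities gives $t=t'$.
\end{proof}

\begin{theorem}\label{thm:negative}
Let $\fa=\fk\ltimes W^*$, where $W^*$ is an abelian ideal.
Then $\fa$ is a regular algebraic Lie algebra of dimension~52 and index~2, with basic invariants of degrees 12 and~15.
The elements $\eta=(0,w_0)\in\fk^*\oplus W=\fa^*$ and
$$
h=\Bigl(\diag\bigl(-9,\tfrac{15}2,\tfrac32,-3,3\bigr),\ \diag\bigl(5,-\tfrac{11}2,\tfrac12\bigr)\Bigr)\in\fk
$$
form an adapted pair that is not integral.
\end{theorem}

\begin{proof}
The algebra $\fa$ is the Lie algebra of $(H\times SL_3)\ltimes W^*$.
We have $[\fk,\fk]=\fk$ and $\fk W^*=W^*$.
So $\fa$ is perfect and has no proper semi-invariants.

In the coadjoint action, $\fk$ acts naturally on both summands of $\fk^*\oplus W$.
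An element $\varphi\in W^*$ sends $(\zeta,w)$ to $(\zeta',0)$, where $\zeta'(y)=-\varphi(yw)$ for $y\in\fk$.
Thus the stabilizer of $(\zeta,w)$ contains the annihilator of $\fk w$ in~$W^*$, whose dimension is at least $27-25=2$.
By Lemma~\ref{lem:tangent}, $\fa\cdot\eta=\fk^*\oplus\fk w_0$ has codimension two.
Hence $\ind\fa=2$ and $\eta$ is regular.

The element $h$ is $\ad$-semisimple.
The table in the proof of Lemma~\ref{lem:tangent} gives $hw_0=-w_0$, so $(h,\eta)$ is an adapted pair.
As an $h$-stable complement to $\fa\cdot\eta$ we take
$$
V=\langle e_{25}\otimes\varepsilon_3,\ e_{23}\otimes\varepsilon_1\rangle.
$$
The eigenvalues of $h$ on these two vectors are 11 and~14, so Lemma~\ref{lem:descent} applies.
The slice $S$ consists of the points $(0,w(s,t))$.

The projection $\fa^*\to W$ is equivariant, and $W^*$ acts trivially on its target.
By Lemma~\ref{lem:separate}, the functions $s$ and $t$ on $A\times S$ are therefore constant on the fibres of $\mu$ over the dense open set $\mu(A\times\{s\neq0\})$.
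By Lemma~\ref{lem:descent}, they come from polynomials $F_1,F_2$ on~$\fa^*$, which are invariant by construction.
So the restriction map $Y(\fa)\to\CC[s,t]$ is surjective.
It is also injective, since $A\cdot S$ is dense.
Hence $Y(\fa)=\CC[F_1,F_2]$ is a polynomial algebra, and $\fa$ is regular.
By~\eqref{eq:scaling}, $F_1$ and $F_2$ are homogeneous of degrees 12 and~15.

Finally, the matrix unit sending $e_1$ to $e_3$ lies in $\fk$.
It is an eigenvector of $\ad h$ with eigenvalue $\frac32+9=\frac{21}2$.
\end{proof}

In this example $\theta$ is the involution $\bigl(\diag(1,-1,-1,1,1),\diag(1,-1,-1)\bigr)$.
It fixes $u_1$ and changes the signs of $u_2$ and~$u_3$.
So it singles out one root of the binary cubic, namely the root that stays simple at~$\eta$.
This choice is available along the slice, but it cannot be made equivariantly on~$\fa^*$.

\end{document}
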